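\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SOL}{\mathrm{SOL}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Ot}{\widetilde{O}}

\title{Dynamic Maximum Weight Independent Set of Hypercubes\\ Below the Ratio $2^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given weighted axis-parallel hypercubes in $[0,N]^d$, the independent set
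problem asks for pairwise disjoint ones of maximum total weight. Henzinger,
Neumann and Wiese (SoCG 2020) gave a data structure that handles insertions and
deletions in polylogarithmic time and reports a $(4+\eps)2^d$-approximate
solution in polylogarithmic time per reported hypercube. Without weights their
ratio is $(1+\eps)2^d$, which is essentially that of the offline greedy
algorithm.

We show that $2^d$ is not the right order of magnitude, but that an exponential
ratio is necessary. Our data structures are deterministic, and their update and
reporting times are polylogarithmic in the worst case and do not depend on the
weights.
\begin{itemize}
\item For weighted hypercubes we achieve the ratio $(1+\eps)2^d$ in every
dimension. For squares this replaces $16+\eps$ by $4+\eps$.
\item We also achieve the ratio $O(2^d/d)$. To our knowledge, no ratio $o(2^d)$
was known even for unweighted unit hypercubes and offline algorithms running in
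near-linear time.
\item Unless 3-SAT with $m$ clauses can be solved in time $2^{O(m^{1-\delta})}$
for some $\delta>0$, the ratio $1.01^d$ cannot be achieved with update and
reporting time $n^{2^{o(d)}}$, even for unweighted unit hypercubes.
\end{itemize}
\end{abstract}

\section{Introduction}

In the independent set (IS) problem for hypercubes we are given $n$ weighted
axis-parallel hypercubes in $\R^d$, and we look for a heaviest subfamily whose
members are pairwise disjoint. For every fixed $d$ the problem has a
PTAS~\cite{Chan03,EJS05}, but the exponent of its running time grows with $d$
and $1/\eps$. The known fast algorithms rely on a much simpler fact: a hypercube
that meets a smaller one contains one of its $2^d$ vertices. Selecting
hypercubes greedily by size therefore gives the ratio $2^d$ in the unweighted
case. For unit hypercubes, cutting space into strips gives $2^{d-1}$
(see~\cite{AKS98} for the plane).

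Henzinger, Neumann and Wiese~\cite{HNW20} studied the \emph{fully dynamic}
problem, in which hypercubes of side length at least $1$ are inserted into and
deleted from $[0,N]^d$. A single heavy hypercube can force every good solution
to change completely, so a weighted solution cannot be stored explicitly. They
ask instead for polylogarithmic update time and for a query that reports a
solution $I$ in time $|I|$ times a polylogarithmic factor. Their main theorem
achieves this with the ratio $(4+\eps)2^d$, and for unit weights they obtain
$(1+\eps)2^d$. We are not aware of any later improvement of these ratios. This
leaves open whether weights must cost an extra factor, whether one can get below
the order $2^d$, and whether the ratio has to be exponential in $d$ at all.

\medskip\noindent\textbf{Our contributions.}
We answer these three questions; see Table~\ref{tab:results}.

(1) Weights cost no extra factor. We maintain a $(1+\eps)2^d$-approximate
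solution for arbitrary positive weights, within the update time that
\cite{HNW20} needs for unit weights (Theorem~\ref{thm:first}).

(2) In the same model we obtain the ratio $O(2^d/d)$, again for arbitrary sizes
and weights (Theorem~\ref{thm:second}). This also gives an offline algorithm
with this ratio and near-linear running time, and for unit weights an explicitly
stored solution (Corollary~\ref{cor:explicit}). On the way we show that the
standard linear program for the problem has integrality gap $O(2^d/d)$.

(3) The ratio must be exponential. Under the Satisfiability Hypothesis, stated
in Section~\ref{sec:lower}, there is a $\gamma>0$ such that no algorithm
achieves the ratio $1.01^d$ for all $d$ in time $O(n^{2^{\gamma d}})$
(Theorem~\ref{thm:lower}).

We do not determine the optimal base of the exponential, which these results
place between $1.01$ and $2$. The constant hidden in $O(2^d/d)$ is large, so (1)
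is the better bound in low dimensions. Moreover, the data structure in (2) does
most of its work when a solution is requested. Like that of~\cite{HNW20}, the
estimate of the optimal weight that it offers in constant time is accurate only
within a factor $O(2^d)$.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Hypercubes & Ratio & Worst-case update time & Reference\\
\hline
Unweighted & $(1+\eps)2^d$ & $O_{d,\eps}(\log^{2d+1}n\log^{2d+1}N)$ & \cite{HNW20}\\
Weighted & $(4+\eps)2^d$ & $O_{d,\eps}(\log^{2d-1}n\log^{2d+1}N\log W)$ & \cite{HNW20}\\
\hline
Weighted & $(1+\eps)2^d$ & $O_{d,\eps}(\log^{2d+1}n\log^{2d+1}N)$ & Theorem~\ref{thm:first}\\
Weighted & $O(2^d/d)$ & $O_{d}(\log^{2d+2}n\log^{2d+1}N)$ & Theorem~\ref{thm:second}\\
Unweighted, unit & $1.01^d$ & not $n^{2^{o(d)}}$ (conditional) & Theorem~\ref{thm:lower}\\
\hline
\end{tabular}
\caption{Previous and new bounds. In the second row the weights lie in $[1,W]$.}
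\label{tab:results}
\end{table}

\medskip\noindent\textbf{Techniques.}
For (1) we keep the architecture of~\cite{HNW20}: a hierarchical grid, weighted
points at the vertices of selected hypercubes, auxiliary grids, and top-down
reporting. We replace their selection rule by the local ratio rule, which is
known to give $2^d$ offline~\cite{AADK02,YB12}. As in the streaming algorithm of
Paz and Schwartzman~\cite{PS17}, we ignore small residual weights. Then each
grid cell selects only a constant number of hypercubes.

\emph{Getting below $2^d$.} The vertex argument bounds the number of larger
neighbors of a hypercube. Our main geometric observation is that these neighbors
rarely meet each other. If no point lies in more than $T$ hypercubes, there may
be $2^dT$ larger neighbors, but on average each of them meets at most
$\varphi^dT$ others, where $\varphi<1.62$ is the golden ratio. In graphs with
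such sparse neighborhoods one gains the logarithm of the sparsity over the
greedy bound, which here is a factor $\Omega(d)$. The weighted form of this
principle follows from Martinsson's proof~\cite{Mar25} of a conjecture of
Harris; see also~\cite{DNR26}. We derandomize a variant of Martinsson's process
and apply it to a fractional solution found by multiplicative
weights~\cite{GK07}.

\emph{The lower bound.} Two hypercubes are disjoint as soon as \emph{one}
coordinate separates them, which makes it hard to enforce many equalities in few
dimensions. We use $3^r$ hypercubes in $3r$ dimensions that can slide along a
diagonal. They are disjoint if all slide by the same amount, and a disjoint
subfamily uses at most $2^r$ different amounts. The latter is the known bound on
the Sperner capacity of the cyclic triangle~\cite{Blo93,CFGLS93}. This weak form
of equality suffices for an agreement argument in the style of Dinur and
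Manurangsi~\cite{DM18}.

\medskip\noindent\textbf{Other related work.}
Bhore, Cardinal, Iacono and Koumoutsos~\cite{BCIK20} removed the dependence on
$N$ for unweighted hypercubes, with expected ratio $O(4^d)$. Constant ratios are
known for unweighted disks with polylogarithmic expected update
time~\cite{BNTW24}, for unweighted fat objects with sublinear worst-case update
time~\cite{CIK21}, and for weighted fat objects with amortized update time
$O(n^\delta)$~\cite{BC25}. The earlier lower bounds for hypercubes that we
know~\cite{Marx07,HNW20,CKO26} concern ratios $1+\eps$. They assume the
Exponential Time Hypothesis or its gap version. Since a refutation of that
hypothesis has been announced~\cite{OAI26}, we do not use it.

\medskip\noindent\textbf{Problem definition and notation.}
The current input $\C$ consists of $n$ open axis-parallel hypercubes in
$[0,N]^d$, where $N$ is known in advance. A hypercube $C$ has side length
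$s(C)\ge1$ and weight $w(C)>0$. For $\F\subseteq\C$ let $\OPT(\F)$ be the
maximum weight of an IS in $\F$, and let $\OPT=\OPT(\C)$. A \emph{box} is a
product of intervals. The \emph{depth} of a multiset of hypercubes is the
largest number of its members with a common point. Our algorithms run on a real
RAM. The notation $O(\cdot)$ hides absolute constants, subscripts indicate
further dependencies, and $\Ot(\cdot)$ hides a factor
$O_{d,\eps}(\log^{O(d)}(nN))$.

In the algorithms we symbolically shrink all input hypercubes by the same
infinitesimal amount and take their closures. This changes neither the
intersection graph nor the order of the sizes. We may then use the
\emph{vertex property}: if $C$ meets a closed hypercube $B$ that is not larger
than $C$, then $C$ contains a vertex of $B$. Three proofs are deferred to
Appendix~\ref{sec:omitted}.

\section{Hierarchical Grid Decomposition}\label{sec:grid}

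We use the shifts of Chan~\cite{Chan03}. Let $\eps\le1/2$, let $q$ be the
smallest odd integer with $q\ge d/\eps$, and let $M$ be the smallest power of
two with $M\ge2qN$. For $j\in\{0,\dots,q-1\}$ the grid $\G_j$ has the root cell
$[jM/q-M,jM/q+M]^d$. Every cell of side length greater than $1$ is split into
$2^d$ equal children. There are $h=O(\log(qN))$ levels.

For $C\in\C$ let $\lambda(C)$ be the power of two in $[q\,s(C),2q\,s(C))$. If a
cell $Q$ of side length $\lambda(C)$ contains $C$, we \emph{assign} $C$ to $Q$.
Let $\C'(Q)$ be the set of hypercubes assigned to $Q$, and let $\C_j$ be the set
of all hypercubes assigned in $\G_j$. If two members of $\C_j$ intersect, then
their cells are equal or nested, and a larger cell has larger hypercubes.

\begin{lem}\label{lem:grid}
An IS in $\C'(Q)$ has at most $K:=(2q)^d$ members. For some $j$ we have
$\OPT(\C_j)\ge(1-\eps)\OPT$.
\end{lem}
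\begin{proof}
The first claim follows by comparing volumes. For the second, fix $C$ and let
$\lambda=\lambda(C)$. In each dimension, the cells of side length $\lambda$ in
$\G_j$ have their boundaries in $jM/q+\lambda\Z$. As $M/\lambda$ is coprime to
$q$, these $q$ sets partition $(\lambda/q)\Z$. An open interval of length
$s(C)\le\lambda/q$ contains at most one point of $(\lambda/q)\Z$. So $C$ is
unassigned in at most $d\le\eps q$ grids, and the claim follows by averaging.
\end{proof}

\noindent\textbf{Data structures.}
We store only the cells with $\C'(Q)\neq\emptyset$ and their ancestors, and we
find a cell by descending from the root. Dynamic range trees~\cite{WL85} store
$n$ points in $\R^k$, each with a numerical key. They support insertions,
deletions, and queries for the sum, minimum or maximum of the keys in a box, all
in worst-case time $O_k(\log^kn)$. We store $\C'(Q)$ in such trees, representing
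a hypercube by its $2d$ endpoints and its weight.

\medskip\noindent\textbf{Auxiliary grids.}
Let $y$ be a measure of total mass $Y$ supported on finitely many points, and
let $0<\delta\le1$. In each dimension choose $O(d/\delta)$ quantiles such that
each of the open slabs into which they cut space has mass at most
$\delta Y/(2d)$. We call this an \emph{auxiliary grid of precision $\delta$}.
Given $C$, enlarge each of its $d$ intervals by the at most two open gaps
between quantiles that contain its endpoints. Let $\hat y(C)$ be the mass of the
resulting box. Then
\begin{equation}\label{eq:aux}
y(C)\le\hat y(C)\le y(C)+\delta Y .
\end{equation}
The positions of the $2d$ endpoints among the quantiles divide the hypercubes
into $O_d(\delta^{-2d})$ \emph{classes}. Each class is a box in $\R^{2d}$, and
$\hat y$ is constant on it.

\section{Weighted Hypercubes}\label{sec:first}

We run the following algorithm in each of the $q$ grids. Every cell $Q$
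\emph{selects} a list of hypercubes from $\C'(Q)$. A selected hypercube $C$
receives a value $r(C)>0$ and places mass $r(C)$ on each of its vertices.

A cell $Q$ is processed after its descendants. Let $y$ be the measure placed by
its proper descendants, and let $Y_Q$ be the total mass of $y$. Put
$\theta=\eps/K$ and build an auxiliary grid of precision $\theta/h$ for $y$. Let
$z$ be the measure placed so far by $Q$ itself, initially zero, and define
\[
\res(C)=w(C)-\hat y(C)-z(C)\qquad\text{for }C\in\C'(Q).
\]
Let $\rho_Q$ be the maximum of $0$ and all initial values $\res(C)$. If
$\rho_Q=0$, we select nothing. Otherwise, as long as some $C$ has
$\res(C)\ge\theta\rho_Q$, we select a smallest such $C$, set $r(C)=\res(C)$, and
add its masses to $z$.

\begin{lem}\label{lem:cell}
A cell selects at most $K/\theta$ hypercubes. If $y$ is stored in range trees,
the cell can be processed in time $O_{d,\eps}(h^{2d}\log^{2d+1}n)$.
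\end{lem}
\begin{proof}
Residuals only decrease, so hypercubes are selected in non-decreasing order of
size, and none is selected twice. By the vertex property, each previously
selected hypercube of $Q$ that meets a newly selected $C$ has lowered $\res(C)$
by at least $\theta\rho_Q$. So there are at most $1/\theta-1$ of them. Greedy
coloring splits the list into at most $1/\theta$ independent sets, and
Lemma~\ref{lem:grid} gives the first claim.

Refine the classes by the coordinates of the hypercubes selected so far. This
yields $O_{d,\eps}(h^{2d})$ boxes in $\R^{2d}$ on which $\hat y+z$ is constant.
A constant number of range queries per box finds $\rho_Q$, or the next hypercube
to select.
\end{proof}

Order all selected hypercubes by increasing side length of their cells, and
within a cell by the time of selection. Whenever two of them intersect, the
earlier one is not larger. To define the solution $\SOL_j$, scan this order
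backwards and keep each hypercube that is disjoint from all those kept so far.
Let $\Lambda_j$ be the sum of $r(C)$ over all selected hypercubes.

\begin{lem}\label{lem:ratio}
We have $w(\SOL_j)\ge\Lambda_j$ and $\OPT(\C_j)\le(1+3\eps)2^d\Lambda_j$.
\end{lem}
\begin{proof}
When $C$ is selected, $w(C)\ge r(C)+y(C)+z(C)$. By the vertex property,
$y(C)+z(C)$ is at least the sum of $r(C')$ over the earlier selected hypercubes
$C'$ that meet $C$. Every selected hypercube is kept or meets a later one that
is kept. Summing over $C\in\SOL_j$ gives the first claim.

Let $y^*$ be the measure placed by all cells; its total mass is $2^d\Lambda_j$.
By the stopping rule and~\eqref{eq:aux}, every $C\in\C'(Q)$ satisfies
$w(C)\le y^*(C)+\theta Y_Q/h+\theta\rho_Q$. An IS has at most $K$ members per
cell, so
\[
\OPT(\C_j)\le2^d\Lambda_j+\frac{\eps}{h}\sum_QY_Q+\eps\sum_Q\rho_Q .
\]
Each mass is counted in at most $h$ of the $Y_Q$, so the second term is at most
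$\eps2^d\Lambda_j$. If $\rho_Q>0$, then some residual in $Q$ drops from $\rho_Q$
to less than $\theta\rho_Q\le\rho_Q/2$. Hence $Q$ places mass at least
$\rho_Q/2$, and the third term is at most $2\eps2^d\Lambda_j$.
\end{proof}

\begin{thm}\label{thm:first}
For every $d\ge1$ and $\eps>0$ there is a deterministic fully dynamic algorithm
that maintains a $(1+\eps)2^d$-approximate maximum weight IS $I$ of hypercubes
with worst-case update time $O_{d,\eps}(\log^{2d+1}n\log^{2d+1}N)$. It reports
$I$ in time $\Ot(|I|)$, and it stores a number $\Lambda$ with
$\Lambda\le w(I)\le\OPT\le(1+\eps)2^d\Lambda$.
\end{thm}
\begin{proof}
Choose $j$ maximizing $\Lambda_j$, and let $\Lambda=\Lambda_j$ and $I=\SOL_j$.
The inequalities follow from Lemmas~\ref{lem:grid} and~\ref{lem:ratio} after
rescaling $\eps$.

Each cell keeps range trees for the masses placed by its proper descendants and
for the hypercubes selected in its subtree. After an update we process the cell
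of the inserted or deleted hypercube and its ancestors again, from the bottom
up. Each of these at most $h$ cells changes $O_{d,\eps}(1)$ selections, and each
change is recorded in at most $h$ cells. Lemma~\ref{lem:cell} gives the update
time.

To report $I$ we descend from the root. We arrive at a cell $Q$ with the set $U$
of kept hypercubes of its proper ancestors that meet $Q$. They are disjoint and
their side lengths are at least $1/q$ times that of $Q$, so $|U|=O_{d,\eps}(1)$.
Hence $O_{d,\eps}(1)$ range queries decide whether some hypercube selected in
the subtree of $Q$ avoids all of $U$. If not, we return. Otherwise we scan the
list of $Q$ backwards and recurse on the children. In this case the last such
hypercube in the order belongs to $I$. Therefore we visit $O(2^dh|I|)$ cells.
\end{proof}

The next section needs one more operation.

\begin{lem}\label{lem:mask}
Let $B$ be a closed hypercube, and let $\A$ be the set of input hypercubes that
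meet $B$ and are larger than $B$. At an additional cost of
$O_{d,\eps}(\log^{2d+2}n)$ per update, we can switch the data structure of
Theorem~\ref{thm:first} to the input $\C\setminus\A$, and back, in time $\Ot(1)$.
\end{lem}
\begin{proof}
Keep a second copy of each $\C'(Q)$ with the side length as an extra coordinate.
There the complement of $\A$ is a union of $O(d)$ boxes. Members of $\A$ are
assigned only to cells that meet $B$ and are larger than $B$. Each grid has at
most $2^dh$ such cells, and they include their own ancestors. Process them again
with all queries restricted to the complement of $\A$.
\end{proof}

\section{Weighted Hypercubes in High Dimensions}\label{sec:second}

We now prove the bound $O(2^d/d)$. We first show that a multiset of small depth
contains a heavy IS. Then we compute a heavy multiset of small depth. Finally,
we make the running time proportional to the size of the output.

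\subsection{Sparse Neighborhoods}

Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^{-1}+\varphi^{-2}=1$.

\begin{lem}\label{lem:sparse}
Let $B$ be a closed hypercube. Let $\M$ be a multiset of depth at most $T$ whose
members meet $B$ and are at least as large as $B$. Then at most
$\varphi^dT|\M|/2$ pairs of members of $\M$ intersect.
\end{lem}
\begin{proof}
Write $C_i$ for the projection of $C$ to dimension $i$. For $C\in\M$ the
interval $C_i\cap B_i$ shares an endpoint with $B_i$. Fix such an endpoint and
call it \emph{outer}; call the other endpoint of $C_i\cap B_i$ \emph{inner}.
Define a random point $X_C$ by choosing, independently in each dimension, the
outer endpoint with probability $\varphi^{-2}$ and the inner one with
probability $\varphi^{-1}$. Let $p(C,D)=\Pr[X_C\in D]$. This is a product of
factors $p_i(C,D)$, one per dimension. The depth bound gives
$\sum_Dp(C,D)\le T$ for every $C$.

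Suppose that $C$ and $D$ intersect. Then so do $C_i\cap B_i$ and $D_i\cap B_i$,
since three pairwise intersecting intervals have a common point. If their outer
endpoints coincide, one of the two intervals contains the other. Then one of
$p_i(C,D)$ and $p_i(D,C)$ equals $1$, and the other is at least $\varphi^{-2}$.
If their outer endpoints differ, each interval contains the inner endpoint of
the other, and both factors are at least $\varphi^{-1}$. In either case
$p_i(C,D)p_i(D,C)\ge\varphi^{-2}$. Therefore
\[
p(C,D)+p(D,C)\ge2\sqrt{p(C,D)p(D,C)}\ge2\varphi^{-d}.
\]
The left-hand sides, summed over all intersecting pairs, total at most $T|\M|$.
\end{proof}

The existence statement in the next lemma is known~\cite{Mar25,DNR26}. We need a
deterministic algorithm, and we give one in Appendix~\ref{app:round}.

\begin{lem}\label{lem:round}
Consider a graph with nonnegative weights on a linearly ordered vertex set $V$.
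Suppose that every vertex has at most $\Delta$ earlier neighbors and that these
span at most $\Delta^2/f$ edges, where $1<f\le\Delta^2$. Then an IS of weight at
least $\frac{\ln f}{64\Delta}w(V)$ can be computed deterministically in time
$O(\Delta^2|V|)$.
\end{lem}

\begin{lem}\label{lem:gap}
Given a multiset $\M$ of hypercubes of depth at most $T$ and its intersection
graph, we can compute in time $O_d(T^2|\M|+|\M|\log|\M|)$ an IS of weight
$\Omega(d\,2^{-d})\cdot w(\M)/T$. Under the assumptions of
Lemma~\ref{lem:sparse} we can also obtain weight $w(\M)/(2\varphi^dT)$.
\end{lem}
\begin{proof}
Order $\M$ by non-increasing size. By the vertex property, each member $B$ has
at most $\Delta=2^dT$ earlier neighbors. By Lemma~\ref{lem:sparse}, they span at
most $\varphi^dT\Delta=\Delta^2/f$ edges, where $f=(2/\varphi)^d$. Now apply
Lemma~\ref{lem:round}. Under the assumptions of Lemma~\ref{lem:sparse}, every
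subgraph has average degree at most $\varphi^dT$. We can thus color the graph
greedily with at most $\varphi^dT+1$ colors and take the heaviest color class.
\end{proof}

A rational solution of the linear program that allows total value at most $1$ at
every point is, after scaling, a multiset of bounded depth. So
Lemma~\ref{lem:gap} bounds the integrality gap of this program by $O(2^d/d)$.

\subsection{Computing a Fractional Solution}

Here it is convenient to use a single unshifted grid on $[0,M)^d$ with half-open
cells. We \emph{store} a hypercube with side length in $(\lambda/2,\lambda]$ at
the cell $Q$ of side length $\lambda$ that contains its lowest corner. It then
lies in the closed hypercube $Q^+$ that has the same lowest corner as $Q$ and
side length $2\lambda$. A cell that stores a hypercube is a \emph{site}. Two
sites $Q,Q'$, possibly equal, are \emph{neighbors} if $Q^+$ and $Q'^+$
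intersect. The following facts are immediate.
\begin{enumerate}
\item[(S1)] A multiset of depth at most $T$ has at most $4^dT$ members at any
one site.
\item[(S2)] Color each cell by its level and its grid position modulo $3$. This
uses at most $3^dh$ colors, and the sets $Q^+$ of one color are pairwise
disjoint.
\item[(S3)] A site has $O_d(h)$ neighbors that are at least as large, and they
can be found in time $\Ot(1)$.
\end{enumerate}
We keep the hypercubes of each site in range trees. For each dimension we also
keep all endpoints of input hypercubes in a search tree that supports rank
queries.

\begin{lem}\label{lem:lp}
Suppose we are given $m$ sites. Let $\F$ consist of all hypercubes stored at
them, or of those that meet a given box, or of those that avoid it. In time
$\Ot(m)$ we can compute a multiset $\M$ of members of $\F$, and its intersection
graph, such that $\M$ has depth at most $T=O(d\log(2n))$ and
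$w(\M)\ge T\cdot\OPT(\F)/16$.
\end{lem}
\begin{proof}
Assume $\F\ne\emptyset$ and let $w_{\max}$ be its largest weight. Let $X$ be the
product of the $d$ sets of endpoints, so $|X|\le(2n)^d$. Input hypercubes with a
common point have one in $X$. Put $P=\lceil\log_2|X|\rceil+4$ and $T=2P$. We
start with $\M=\emptyset$. At all times $y$ denotes the measure that gives
$p\in X$ the mass $2^k$, where $k$ is the number of members of $\M$ containing
$p$.

There are $P$ phases. In phase $i$ we set $\tau_i=2^i|X|/w_{\max}$ and visit the
given sites one by one. At a site $Q$ we build an auxiliary grid of precision
$1/(12^dh)$ for the restriction of $y$ to $Q^+$. If some $C\in\F$ stored at $Q$
has $\hat y(C)\le\tau_iw(C)$, we add a copy of $C$ to $\M$, rebuild the
auxiliary grid, and repeat. Otherwise we go on to the next site.

\emph{Depth.} The mass of a point is doubled only when it is at most
$\tau_Pw_{\max}=2^P|X|$. So it never exceeds $2^{T}$, and the depth is at most
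$T$.

\emph{Weight.} Let $Y_i$ be the total mass after phase $i$, with $Y_0=|X|$.
Since $y$ only grows, after phase $i$ every $C\in\F$ stored at $Q$ satisfies
$\tau_iw(C)\le y(C)+y(Q^+)/(12^dh)$. Summing over an optimal solution and using
(S1) and (S2) gives $\tau_i\OPT(\F)\le2Y_i$. Adding $C$ in phase $i$ raises the
total mass by $y(C)\le\tau_iw(C)$. Consequently
\[
w(\M)\ge\sum_{i=1}^P\frac{Y_i-Y_{i-1}}{\tau_i}
\ge\sum_{i=1}^P\frac{Y_i}{2\tau_i}-\frac{Y_0}{\tau_1}
\ge\frac P4\OPT(\F)-\frac{w_{\max}}2\ge\frac P8\OPT(\F).
\]

\emph{Running time.} Order $\M$ by non-increasing size, and let $k_C(p)$ count
the members before $C$ that contain $p$. Then
$y(p)=1+\sum_{C\in\M:\,p\in C}2^{k_C(p)}$. By (S1) and (S3), the members before
$C$ that meet $C$ can be listed in time $\Ot(1)$. Their coordinates cut $C$ into
$\Ot(1)$ boxes on which $k_C$ is constant, and rank queries count the points of
$X$ in any box. So we can evaluate $y$ on a box inside $Q^+$ in time
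$\Ot(\deg Q)$, where $\deg Q$ is the number of neighbors of $Q$ among the given
sites. Finding the quantiles by binary search and testing all classes by range
queries thus also takes time $\Ot(\deg Q)$. By (S1) we do this at most $P+4^dT$
times for $Q$, and $\sum_Q\deg Q=\Ot(m)$ by (S3). The same lists give the
intersection graph.
\end{proof}

\subsection{Reporting the Solution}

From now on $m$ is the total number of sites. Lemmas~\ref{lem:gap}
and~\ref{lem:lp} give an $O(2^d/d)$-approximate solution in time $\Ot(m)$. This
is too slow if that solution has few members. We therefore reserve a region that
is nearly worthless but contains many disjoint hypercubes. Either we can answer
quickly, or we can add these hypercubes to the output and charge the running
time to them. The region comes from the next lemma, proved in
Appendix~\ref{app:region}.

\begin{lem}\label{lem:region}
There is a $g=O_d(h^3)$ for which the following holds, at an additional cost of
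$O_d(h+\log n)$ per update. If $m\ge g$, we can find in time $\Ot(1)$ a cell $Q$
whose subtree contains at least $m/g$ sites and for which
$\OPT(\B)\le\OPT/(66d\varphi^d)$. Here $\B$ is the set of input hypercubes that
meet $Q^+$ and are not larger than $Q^+$.
\end{lem}

\begin{thm}\label{thm:second}
For every $d\ge1$ there is a deterministic fully dynamic data structure for
weighted hypercubes with worst-case update time
$O_d(\log^{2d+2}n\log^{2d+1}N)$ that reports an $O(2^d/d)$-approximate maximum
weight IS $I$ in time $\Ot(|I|)$.
\end{thm}
\begin{proof}
We maintain the sites and the data structure of Theorem~\ref{thm:first} with
ratio $2^{d+1}$, extended as in Lemmas~\ref{lem:mask} and~\ref{lem:region}. This
gives the update time. Consider a query. If $m<g$, we apply Lemmas~\ref{lem:lp}
and~\ref{lem:gap} to $\C$, in time $\Ot(1)$.

Otherwise take $Q$ and $\B$ from Lemma~\ref{lem:region}. Let $\A$ be the
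hypercubes that meet $Q^+$ and are larger than $Q^+$, and let $\D$ be those that
avoid $Q^+$. The sets $\A$, $\B$, $\D$ partition $\C$. Since $\A$ occupies
$O_d(h)$ sites, Lemma~\ref{lem:lp} and the second part of Lemma~\ref{lem:gap}
give in time $\Ot(1)$ an IS $J$ with $\OPT(\A)\le32\varphi^dw(J)$. By
Lemma~\ref{lem:mask} we also get in time $\Ot(1)$ the number $\Lambda$ of
Theorem~\ref{thm:first} for the input $\B\cup\D$.

If $w(J)\ge d\Lambda$, we output $J$. This is correct because
\[
\OPT\le\OPT(\A)+\OPT(\B\cup\D)\le\bigl(32\varphi^d+2^{d+1}/d\bigr)w(J).
\]

If $w(J)<d\Lambda$, we compute two independent sets in $\D$. The first is an
$O(2^d/d)$-approximation for $\D$, by Lemmas~\ref{lem:lp} and~\ref{lem:gap}. The
second is the solution of Theorem~\ref{thm:first} for $\B\cup\D$ without its
members from $\B$; it has weight at least $\Lambda-\OPT(\B)$. Both take time
$\Ot(m)$, as any IS has at most $4^dm$ members. Let $I_0$ be the heavier one.
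Then $\OPT(\A)\le32d\varphi^d(w(I_0)+\OPT(\B))$, and so
\[
\OPT\le\OPT(\A)+\OPT(\B)+\OPT(\D)
\le\bigl(32d\varphi^d+O(2^d/d)\bigr)w(I_0)+33d\varphi^d\,\OPT(\B).
\]
The last term is at most $\OPT/2$, and $d\varphi^d=O(2^d/d)$. Hence $I_0$ has
the required weight. By (S2), the sites in the subtree of $Q$ provide at least
$m/(3^dhg)$ pairwise disjoint hypercubes inside $Q^+$. We output their union $I$
with $I_0$. This is an IS, and $\Ot(m)=\Ot(|I|)$.
\end{proof}

\begin{cor}\label{cor:explicit}
An $O(2^d/d)$-approximate maximum weight IS of hypercubes can be computed
offline in time $\Ot(n)$. For unit weights, such a solution can be maintained
explicitly with amortized update time $\Ot(1)$.
\end{cor}
\begin{proof}
For the first claim, insert all hypercubes and make one query. For the second,
make a new query $\max\{1,\lceil|I|/2\rceil\}$ updates after $I$ was reported,
and in between only discard deleted hypercubes. A ratio $R$ degrades to at most
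$2R+1$ in this period. The next solution has $O_d(|I|+1)$ members, so the
updates of the period pay for it.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The \emph{Satisfiability Hypothesis} (SH) states that there is no $\delta>0$
such that 3-SAT formulas with $m$ clauses can be decided in time
$2^{O(m^{1-\delta})}$. It goes back to Stearns and Hunt~\cite{SH90}, and it was
proposed in~\cite{MIT26} as a replacement for the Exponential Time Hypothesis.

\begin{thm}\label{thm:lower}
There is a constant $\gamma>0$ such that, assuming SH, no algorithm that is
given $d$ and $n$ unweighted unit hypercubes in $[0,3]^d$ computes a
$1.01^d$-approximate IS in time $O(n^{2^{\gamma d}})$. In particular, no dynamic
algorithm achieves this ratio with update and reporting time $n^{2^{o(d)}}$,
even if there are only insertions.
\end{thm}

The theorem concerns algorithms that work in all dimensions. It covers update
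times of the form $(2\log(nN))^{\mathrm{poly}(d)}$, such as those
in~\cite{HNW20} and in this paper for fixed $\eps$. It follows from an
unconditional reduction.

\begin{lem}\label{lem:reduction}
There is a constant $\eta>0$ with the following property. Given a sufficiently
large integer $\kappa$ and a graph $G$ with $O(\kappa)$ vertices, we can
construct in time $2^{O(\kappa^{1-\eta}\log\kappa)}$ an integer $k$ and a family
of open unit hypercubes in $[0,3]^d$, with $d=\Theta(\log\kappa)$, such that:
\begin{enumerate}
\item if $G$ has a clique of size $\kappa$, then there is an IS of size $k^2$;
\item if there is an IS of size at least $k^2/1.01^d$, then $G$ has a clique of
size greater than $\kappa/2$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Dinur~\cite{Dinur07}, 3-SAT with $m$ clauses has a PCP verifier with perfect
completeness, soundness $1/2$, $O(1)$ queries and $\kappa=m\log^{O(1)}m$ random
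strings. The reduction of~\cite{FGLSS96} turns it into a graph with $O(\kappa)$
vertices. This graph has a clique of size $\kappa$ if the formula is
satisfiable, and none larger than $\kappa/2$ otherwise. By
Lemma~\ref{lem:reduction}, a $1.01^d$-approximation distinguishes the two cases.
Choose $\gamma$ so that $2^{\gamma d}\le\kappa^{\eta/2}$. The total time is then
$2^{O(\kappa^{1-\eta/2}\log\kappa)}$, which contradicts SH.
\end{proof}

\subsection{The Construction}

Let $\sigma=1/400$, fix an integer $\ell$ with $(1+\sigma)^\ell\ge3202$, and put
$L=2\ell$ and $\eta=1/(10L)$. Let $k=3^r$ be the smallest power of three with
$k\ge\kappa^{800}$, and put
\[
d=39r,\qquad\alpha=1/\lfloor\kappa^{\eta}\rfloor,\qquad t=\lceil\kappa^{0.21}\rceil .
\]
Let $X$ and $Y$ be two disjoint copies of $\FF_3^r$. We call their $2k$ elements
\emph{labels}. Each label $x$ is responsible for a set
$S_x\subseteq[\kappa]=\{1,\dots,\kappa\}$ of indices. These sets are given by
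the next lemma, proved in Appendix~\ref{app:sets}.

\begin{lem}\label{lem:sets}
In time $2^{O(t\log\kappa)}$ we can construct sets $S_x$ of size at most
$2\alpha\kappa$ with the following property. Let $A_1,\dots,A_t$ be pairwise
disjoint, possibly empty, sets of at most $L$ labels each. Then there is a set
$E$ of at most $2t$ indices such that, for any $i,j\in[\kappa]\setminus E$, some
$A_s$ satisfies $i,j\in S_x$ for all $x\in A_s$.
\end{lem}

A \emph{value} of a label $x$ is a map $f\colon S_x\to V(G)$ that sends distinct
indices to adjacent vertices. We give the values $f$ of each label distinct,
equally spaced numbers $\tau(f)\in[0,1/4]$.

For $u\in\FF_3^r$ and $\tau\in[0,1/4]$ we define a unit hypercube $R(u,\tau)$ in
$3r$ dimensions. Its interval in dimension $(p,j)\in[r]\times\FF_3$ is
$(\tau-1,\tau)$ if $u_p=j$, it is $(\tau,\tau+1)$ if $u_p=j+1$, and it is
$(-1/2,1/2)$ otherwise.

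\begin{lem}\label{lem:gadget}
The hypercubes $R(u,\tau)$ and $R(v,\tau')$ intersect if $u=v$. They are
disjoint if $u\ne v$ and $\tau=\tau'$. A family of pairwise disjoint hypercubes
$R(u,\tau)$ uses at most $2^r$ different numbers $\tau$.
\end{lem}
\begin{proof}
The two hypercubes are disjoint if and only if, for some $p$, either $v_p=u_p+1$
and $\tau\le\tau'$, or $u_p=v_p+1$ and $\tau'\le\tau$. This gives the first two
claims. For the third we use the polynomial argument of Blokhuis~\cite{Blo93}.
Let $R(u^1,\tau_1),R(u^2,\tau_2),\dots$ be pairwise disjoint with
$\tau_1<\tau_2<\cdots$. The polynomial $\prod_p(z_p-u^i_p-1)$ over $\FF_3$ is
nonzero at $u^i$ and vanishes at $u^j$ for all $j>i$. These polynomials are
therefore linearly independent. They are multilinear, so there are at most $2^r$
of them.
\end{proof}

\begin{lem}\label{lem:location}
In time polynomial in $k$ we can construct unit hypercubes $U(x,y)$ in $33r$
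dimensions, for $(x,y)\in X\times Y$, such that $U(x,y)$ and $U(x',y')$
intersect if and only if $x=x'$ or $y=y'$.
\end{lem}
\begin{proof}
In each dimension give every label an independent random bit. The interval of
$U(x,y)$ is $(-1,0)$ if the bits of $x$ and $y$ are both $0$, it is $(0,1)$ if
both are $1$, and it is $(-1/2,1/2)$ otherwise. Two pairs that share a label are
never separated. Any other two pairs are separated with probability $1/8$ in
each dimension. Since $k^4(7/8)^{33r}<1$, a good choice exists, and the method
of conditional expectations finds one.
\end{proof}

For all $x\in X$ and $y\in Y$, and all values $f$ of $x$ and $f'$ of $y$ that
agree on $S_x\cap S_y$, we create the hypercube
\[
R(y,\tau(f))\times R(x,\tau(f'))\times U(x,y).
\]
Note that each of the first two factors combines the value of one label with the
name of the other. There are at most $k^2|V(G)|^{4\alpha\kappa}$ hypercubes, and
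after a translation they lie in $[0,3]^d$. This gives the running time in
Lemma~\ref{lem:reduction}.

\subsection{Analysis}

Suppose that $G$ has a clique $v_1,\dots,v_\kappa$. Give each label the
restriction of $i\mapsto v_i$ as its value, and take the $k^2$ corresponding
hypercubes. Two of them are separated in the first factor if they share $x$, in
the second if they share $y$, and in the third otherwise. This proves the first
claim of Lemma~\ref{lem:reduction}.

Now let $I$ be an IS with $|I|\ge k^2/1.01^d$. Since $1.01^{39}<1.48<3^{0.99}/2$
and $r$ is large, we have $|I|\ge k^{4\sigma}\cdot2k2^r$. Define a graph $H$
with one edge $\{(x,f),(y,f')\}$ for each hypercube of $I$. Its \emph{nodes} are
the pairs of a label and a value that occur in this way.

Hypercubes with the same $x$ and $y$ intersect. So \emph{the neighbors of a node
have distinct labels}. Hypercubes with the same $x$ intersect in the second and
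third factors, so those in $I$ are disjoint in the first. By
Lemma~\ref{lem:gadget} they use at most $2^r$ values of $x$. The same holds for
each $y$, and thus $H$ has at most $2k2^r\le k^2$ nodes.

We pass to an expanding subgraph in the standard way. Write $e(A)$ for the
number of edges inside a node set $A$. Choose a nonempty set $W$ maximizing
$e(W)/|W|^{1+\sigma}$, and let $D=e(W)/|W|$. Comparison with the set of all
nodes gives $D\ge k^{4\sigma}/k^{2\sigma}\ge\kappa^4$. From now on we work in
$H[W]$. Every $A\subseteq W$ satisfies
\begin{equation}\label{eq:expand}
e(A)\le D|W|\,(|A|/|W|)^{1+\sigma}.
\end{equation}
In particular $e(W\setminus A)\le D(|W|-|A|)$, so at least $D|A|$ edges have an
endpoint in $A$.

Call two distinct nodes \emph{linked} if they are joined by $t$ paths of length
at most $L$ whose sets of interior labels are pairwise disjoint. A single edge
may be used $t$ times. Two nodes $(x,f)$ and $(x',f')$ \emph{disagree} at an
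index $i\in S_x\cap S_{x'}$ if $f(i)\ne f'(i)$. Linked nodes disagree at no more
than $2t$ indices. Indeed, by Lemma~\ref{lem:sets}, each other common index
belongs to the sets of all labels along one of the paths, and adjacent nodes
never disagree.

\begin{lem}\label{lem:linked}
Among any $\kappa$ nodes of $W$, two are linked.
\end{lem}
\begin{proof}
Suppose not. For each pair of the given nodes, greedily choose connecting paths
of length at most $L$ with disjoint sets of interior labels. This stops after
fewer than $t$ paths. Let $F$ be the set of interior labels of all chosen paths,
so $|F|\le\kappa^2Lt\le D/2$. Every path of length at most $L$ between two of
the given nodes has an interior label in $F$.

Fix a given node $u$. Let $N_j$ be the set of nodes reachable from $u$ by a path
of length at most $j$ on which no node other than $u$ has its label in $F$. At
least $D|N_j|$ edges have an endpoint in $N_j$. At most $|F||N_j|$ of them are
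not inside $N_{j+1}$, because neighbors of a node have distinct labels. Thus
$e(N_{j+1})\ge D|N_j|/2$. With $\xi_j=|N_j|/|W|$, inequality~\eqref{eq:expand}
gives $\xi_{j+1}^{1+\sigma}\ge\xi_j/2$. Since
$\xi_0\ge k^{-2}\ge\kappa^{-1601}$, induction yields
\[
\xi_\ell\ge2^{-1/\sigma}\xi_0^{(1+\sigma)^{-\ell}}\ge2^{-1/\sigma}\kappa^{-1/2}>1/\kappa .
\]
So the sets $N_\ell$ of two given nodes intersect. These nodes are joined by a
path of length at most $L$ without interior labels in $F$, a contradiction.
\end{proof}

\begin{lem}\label{lem:agree}
There are $t$ nodes with distinct labels, any two of which disagree at no more
than $6t^2$ indices.
\end{lem}
\begin{proof}
Let $Z$ be the neighborhood of some node. It consists of at least $D$ nodes with
distinct labels. By Lemma~\ref{lem:linked} and Tur\'an's theorem, the graph of
linked pairs on $Z$ has average degree at least
$|Z|/\kappa-1\ge|Z|/(2\kappa)$.

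We apply dependent random choice~\cite{FS11} to this graph. Pick two nodes of
$Z$ independently at random, and let $Z'$ be the set of nodes of $Z$ linked to
both. By convexity $\mathbb{E}|Z'|\ge|Z|/(4\kappa^2)\ge\kappa^2/4$. Call a pair
\emph{bad} if fewer than $t$ nodes of $Z$ are linked to both of its members. A
bad pair lies in $Z'$ with probability at most $(t/|Z|)^2$, so $Z'$ contains at
most $t^2/2$ bad pairs in expectation. For some outcome, deleting one node from
each bad pair leaves at least $\kappa^2/4-t^2/2\ge t$ nodes.

Let $u,v$ be two of them, and let $z_1,\dots,z_t\in Z$ be linked to both. Apply
Lemma~\ref{lem:sets} to the labels of the $z_s$, taken as singletons. If $u$ and
$v$ disagree at an index outside $E$, then some $z_s$ is defined there and
disagrees with $u$ or with $v$. This leaves at most $2t+t\cdot4t\le6t^2$
indices.
\end{proof}

Take the nodes from Lemma~\ref{lem:agree}. Remove from $[\kappa]$ all indices at
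which two of them disagree, and the set $E$ that Lemma~\ref{lem:sets} gives for
their labels. This removes $O(t^4)=o(\kappa)$ indices. The nodes map each
remaining index to one well-defined vertex of $G$. Any two remaining indices lie
in the domain of a single value, so their vertices are adjacent. Hence $G$ has a
clique of size $\kappa-o(\kappa)$. This completes the proof of
Lemma~\ref{lem:reduction}.

\appendix
\section{Omitted Proofs}\label{sec:omitted}

\subsection{Proof of Lemma~\ref{lem:round}}\label{app:round}

The random step below is a variant of the one in~\cite{Mar25}. We analyze it
with a potential function, which lets us remove the randomness.

Put $\mu=(\ln f)/4$, $a_0=\mu/(8\Delta)$ and $b=a_0e^\mu$. Then
$b\le\sqrt f/(8\Delta)\le1/8$. We process the vertices in order, starting with
$I=\emptyset$. Each unprocessed vertex $v$ has an \emph{activity} $a_v$,
initially $a_0$, and a \emph{load} $\ell_v$, initially $0$. Let $N^-(v)$ be the
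set of its unprocessed earlier neighbors, and define
\[
\Phi=w(I)+\frac1\mu\sum_{v\text{ unprocessed}}w(v)\,a_v
\Bigl(\mu-\ell_v-2\sum_{u\in N^-(v)}a_u\Bigr).
\]
Initially $\Phi\ge\frac34a_0w(V)$, and at the end $\Phi=w(I)$.

Let $u$ be the next vertex and let $a=a_u$. If $a=0$, we skip $u$, which does
not change $\Phi$. Otherwise there are two options.
\begin{itemize}
\item \emph{Accept:} add $u$ to $I$ and set $a_v=0$ for all later neighbors $v$
of $u$.
\item \emph{Reject:} for all later neighbors $v$ of $u$, divide $a_v$ by $1-a$
and add $2a$ to $\ell_v$.
\end{itemize}
We take the option that gives the larger $\Phi$. Afterwards we set $a_v=0$ for
every $v$ with $\ell_v>\mu$. This does not decrease $\Phi$, since the term of
such a $v$ is not positive and the other terms can only grow. An activity that
is zero stays zero, so $I$ is independent. Since $1/(1-a)\le1+2a\le e^{2a}$ for
$a\le1/2$, induction shows that $a_v\le a_0e^{\ell_v}$, and that all activities
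are at most $b$ before each step.

To bound the better option, accept with probability $a$ and reject otherwise.
Every remaining activity is then preserved in expectation. The expected gain in
$w(I)$ is $a\,w(u)$, which is at least the term of $u$ that leaves the sum. If
$v$ is not adjacent to $u$, then $a_v$ and $\ell_v$ do not change, so the term
of $v$ is preserved in expectation.

Now let $v$ be a later neighbor of $u$. Its term vanishes if we accept. If we
reject, the factor $1/(1-a)$ in $a_v$ cancels the probability $1-a$, and the
increase of $\ell_v$ cancels the removal of $u$ from $N^-(v)$. The only other
change comes from the vertices $u'\in N^-(v)$ adjacent to $u$, whose activities
grow by at most $2a\,a_{u'}\le2b^2$. Each of them lowers the expected term of
$v$ by at most $4b^3w(v)/\mu$.

Over the whole run, each edge $uu'$ between earlier neighbors of $v$ is charged
to $v$ at most once. So the total decrease of $\Phi$ is at most
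\[
\frac{4b^3}{\mu}\cdot\frac{\Delta^2}{f}\,w(V)
=\frac{\mu e^{3\mu}}{16f}\,a_0w(V)\le\frac{a_0w(V)}{16}.
\]
Hence $w(I)\ge a_0w(V)/2=\frac{\ln f}{64\Delta}w(V)$.

We store the sums $\sum_{u\in N^-(v)}a_u$. Evaluating and executing a step then
costs $O(1+\deg v)$ for each later neighbor $v$ of the processed vertex. Each
$v$ plays this role at most $\Delta$ times, and there are at most $\Delta|V|$
edges. The total time is $O(\Delta^2|V|)$.\qed

\subsection{Proof of Lemma~\ref{lem:region}}\label{app:region}

Define the \emph{worth} of a site as the largest weight stored at it. For each
cell we maintain the number and the total worth of the sites in its subtree. By
(S2), the total worth $S$ of all sites is at most $3^dh\cdot\OPT$.

Call a cell \emph{crowded} if its subtree contains at least $m/g\ge1$ sites.
There are at most $g$ crowded cells per level, so we can list them from the root
in time $\Ot(1)$. Let $z$ be the number of \emph{minimal} ones, those without a
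crowded child. There are at most $zh$ crowded cells. Every site is crowded or
lies in the subtree of an uncrowded child of a crowded cell. Thus
$m\le zh(1+2^dm/g)$, which gives $z\ge g/(2^{d+1}h)$. We choose $g$ large enough
that $z>1$, so the root is not minimal.

For a minimal cell $Q$ of side length $\lambda$, consider the $O_d(1)$ cells
$Q'$ of side length $2\lambda$ for which $Q'^+$ meets $Q^+$. Let $S_Q$ be the
total worth of their subtrees. Every hypercube that meets $Q^+$ and is not larger
than $Q^+$ is stored in one of these subtrees. So $\OPT(\B)\le4^dS_Q$ by (S1). A
site contributes to $O_d(1)$ of the numbers $S_Q$ per level. The minimal cell
with the smallest $S_Q$ therefore has
\[
S_Q\le O_d(h)\,S/z\le O_d(h^3/g)\cdot\OPT .
\]
A sufficiently large $g=O_d(h^3)$ gives the claim.\qed

\subsection{Proof of Lemma~\ref{lem:sets}}\label{app:sets}

Put each index into each $S_x$ independently with probability $\alpha$. By the
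Chernoff bound, the expected number of sets larger than $2\alpha\kappa$ is
$o(1)$. Say that $A_s$ \emph{covers} a pair of indices if both lie in $S_x$ for
all $x\in A_s$. This has probability at least $\alpha^{2L}\ge\kappa^{-1/5}$.

Fix $A_1,\dots,A_t$ and $t$ pairwise disjoint pairs of indices. The $t^2$
covering events are independent. So the \emph{bad event} that none of them
occurs has probability at most
$\exp(-t^2\kappa^{-1/5})\le\exp(-t\kappa^{0.01})$. There are at most
$(2k+1)^{Lt}\kappa^{2t}=2^{O(t\log\kappa)}$ bad events, so the expected number
that occur is also $o(1)$. The conditional probabilities of all these events are
products or binomial tails, and each can be computed in time polynomial in
$\kappa$. The method of conditional expectations thus finds, in time
$2^{O(t\log\kappa)}$, sets of size at most $2\alpha\kappa$ for which no bad event
occurs.

Given $A_1,\dots,A_t$, take a maximal family of disjoint pairs that no $A_s$
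covers. It has fewer than $t$ members; let $E$ be their union. Every pair of
distinct indices outside $E$ is covered. Since at least two indices lie outside
$E$, the case $i=j$ follows as well.\qed

\end{document}
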